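# The DP color function is not eventually polynomial, and its eventual behavior is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaul and Mudrock asked whether the DP color function $P_{DP}(G,m)$ of every graph agrees with a polynomial for large $m$. We give a counterexample on 13 vertices. We then characterize, up to finite sets, the possible sets $\{m:P_{DP}(G,m)<P(G,m)\}$, where $P$ is the chromatic polynomial. Every set in NP occurs. For instance, there is a graph for which, for large $m$, equality holds exactly when $m$ is prime. This answers a problem of Dong and Yang negatively. It also follows that eventual equality, eventual strict inequality and eventual polynomiality are undecidable.

## 1. Introduction

Graphs are finite and simple. Let $\mathrm{Sym}(m)$ be the group of permutations of $\mathbb Z_m=\{0,\dots,m-1\}$, composed from right to left. Write $|\pi|$ for the number of points moved by $\pi$, and $[x,y]=xyx^{-1}y^{-1}$.

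An *$m$-fold cover* $\sigma$ of $G$ assigns a permutation $\sigma_{uv}\in\mathrm{Sym}(m)$ to each ordered pair of adjacent vertices, with $\sigma_{vu}=\sigma_{uv}^{-1}$. Let $Z(\sigma)$ count the maps $\chi:V(G)\to\mathbb Z_m$ with $\chi(u)\ne\sigma_{uv}(\chi(v))$ on every edge. These are the DP-colorings of Dvořák and Postle [3]. The *DP color function* of Kaul and Mudrock [7] is
$$P_{DP}(G,m)=\min_\sigma Z(\sigma)\le P(G,m).$$
The usual definition also allows partial matchings, which does not change the minimum. Put
$$\mathcal D(G)=\{m:P_{DP}(G,m)<P(G,m)\}.$$

### Previous work

The analogous minimum over list assignments always equals $P(G,m)$ for large $m$. See [12], and [15] for a threshold linear in the maximum degree. For DP-coloring this fails, which led to three questions.

1. Is $P_{DP}(G,m)$ always eventually a polynomial? (Kaul and Mudrock [7].)
2. Is $\mathcal D(G)$ always finite or cofinite? (Dong and Yang [1, Problem 1].)
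3. For which graphs is $\mathcal D(G)$ finite, and for which is it cofinite? ([1, Problem 2]; see also [5, 14].)

Question 1 has a positive answer for graphs with a dominating vertex [10] and for graphs with a feedback vertex set of size one [5]. In August 2026, Kaul, Mudrock, Sharma and Ullyot [8] proved it for all bipartite graphs, and stated the general case as a conjecture. Mudrock and Sharbel [9] showed that the dual function $\max_\sigma Z(\sigma)$ is not eventually polynomial for $K_4$, leaving the question for the minimum open.

For Question 3, sufficient conditions for each alternative are known [1, 7, 10, 14]. For example, Zhang and Dong [14] showed that $\mathcal D(G)$ is finite for every plane near-triangulation.

### Results

For $A\subseteq E(G)$, let $\kappa(A)$ be the number of components of $(V(G),A)$.

**Theorem 1.** *Let $G$ be the graph of an $n$-vertex simplicial triangulation of the projective plane whose shortest non-contractible cycle has even length $w$. Let*
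$$Q(m)=\sum_A(-1)^{|A|}m^{\kappa(A)-1},$$
*summed over the edge sets containing a non-contractible cycle. Then $Q$ is a nonzero polynomial of degree $n-w$, and for all large $m$,*
$$P_{DP}(G,m)=P(G,m)-2\lfloor m/2\rfloor\,Q(m).$$
*In particular, $P_{DP}(G,m)$ is not eventually polynomial. There is such a graph on 13 vertices.*

To describe all the sets $\mathcal D(G)$ we need a definition. A *term* is obtained from a single variable $p$ by repeatedly adding $\pm1$ or applying a permutation symbol or its inverse. A *local sentence* has the form $\forall p\,\varphi(p)$, where $\varphi$ is a Boolean combination of formulas
$$\alpha\in U,\qquad \alpha=\beta,\qquad \alpha=0,$$
with $\alpha,\beta$ terms and $U$ a set symbol. Its *spectrum* is the set of $N\ge1$ for which it holds in $\mathbb Z_N$ under some interpretation of the symbols as subsets and permutations. We call such sets *local spectra*. Write $S\approx S'$ if $S$ and $S'$ differ by a finite set.

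**Theorem 2.** *A set $S$ of positive integers satisfies $S\approx\mathcal D(G)$ for some connected graph $G$ if and only if $S\approx T$ for some local spectrum $T$. This holds for every $S$ in NP, with integers written in binary.*

Taking $S$ to be the composite numbers gives a graph such that, for all large $m$,
$$P_{DP}(G,m)=P(G,m)\iff m\text{ is prime}.$$
So Question 2 has a negative answer. This DP color function is not even eventually quasi-polynomial, since for every modulus some residue class contains infinitely many primes and infinitely many composites.

**Theorem 3.** *Each of the following properties of a connected graph $G$ is $\Sigma^0_2$-complete, and in particular undecidable:*

- *(a) $P_{DP}(G,m)=P(G,m)$ for all large $m$;*
- *(b) $P_{DP}(G,m)<P(G,m)$ for all large $m$;*
- *(c) $P_{DP}(G,m)$ is eventually polynomial.*

Thus Question 3 has no algorithmic answer. Neither of its two classes, nor their complements, can be characterized by finite checkable certificates.

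### Method

We start from the comparison used by Wang, Qian and Yan [12] for list colorings. They expand both counts by inclusion–exclusion, bound the loss in each term by a sum of local losses, and show that the first nonzero order dominates.

For lists, the local losses sit on edges, and they force a minimizing assignment to be constant. For covers, they sit on triangles, and they force only that a minimizer be a permutation representation of a fundamental group. We choose this group so that the higher-order terms test whether a given system of equations is solvable.

Inclusion–exclusion for DP covers appears in [1, 8, 10, 14]. The description of covers by holonomy is classical [4] and was recently used for such counts in [13].

## 2. Minimizers are flat

Let $G$ have $n$ vertices, and put $\operatorname{rk}A=n-\kappa(A)$. Implied constants may depend on $G$, but never on $m$ or $\sigma$.

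The *holonomy* of a walk $v_0v_1\dots v_k$ is $\sigma_{v_0v_1}\cdots\sigma_{v_{k-1}v_k}$. For a connected subgraph $K$, let $m-d(K)$ be the number of maps $\chi:V(K)\to\mathbb Z_m$ with $\chi(u)=\sigma_{uv}(\chi(v))$ on all edges of $K$. Such a map is determined by its value at a root. Hence $d(K)$ is the number of points moved by the holonomy of at least one closed walk in $K$ based at the root. In particular, $d(K)\le\sum_C d(C)$, summed over the cycles of $K$.

Inclusion–exclusion gives
$$Z(\sigma)-P(G,m)=\sum_{A\subseteq E(G)}(-1)^{|A|+1}\delta(A),\qquad \delta(A)=m^{\kappa(A)}-\prod_K\bigl(m-d(K)\bigr),\tag{1}$$
where $K$ runs over the components of $(V(G),A)$. As in [12], the Weierstrass product inequality gives
$$0\le\delta(A)\le m^{\,n-\operatorname{rk}A-1}\sum_K d(K).\tag{2}$$
The right-hand inequality is an equality if at most one $d(K)$ is nonzero.

Call $\sigma$ *flat* if every triangle of $G$ has trivial holonomy. Suppose that $G$ is the 1-skeleton of a connected simplicial 2-complex $Y$ in which every triangle of $G$ is contractible. Then the holonomy of a flat cover is a homomorphism $\rho:\pi_1(Y)\to\mathrm{Sym}(m)$. Every homomorphism arises in this way: put the identity on a spanning tree, and give each other edge the image of its fundamental loop.

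**Lemma 4.** *In this situation, let $q$ be the number of 4-cycles of $G$ that are non-contractible in $Y$. For large $m$, every non-flat cover satisfies*
$$Z(\sigma)-P(G,m)\ge(1-q)\,m^{n-3}.$$

*Proof.* Let $D=\sum_T d(T)$, summed over all triangles. Since $\sigma$ is not flat, $D\ge2$. In $\pi_1(G)$, each cycle $C$ that is contractible in $Y$ is a fixed product of conjugates of oriented triangles. The function $|\cdot|$ is subadditive and invariant under conjugation, so $d(C)=O(D)$.

We split (1) by rank.

- In rank at most 2, only triangles contribute. Their total is $Dm^{n-3}$.
- In rank 3, the non-contractible 4-cycles contribute at least $-qm^{n-3}$. They have no chords, because triangles are contractible. So every other set of rank 3 contains only contractible cycles, and contributes $O(Dm^{n-4})$ by (2).
- Each set of rank at least 4 contributes $O(m^{n-4})$.

Hence $Z(\sigma)-P(G,m)\ge\bigl(D(1-O(1/m))-q\bigr)m^{n-3}$, which proves the lemma. ∎

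**Proof of Theorem 1.** Here $\pi_1(Y)$ has order 2, and all triangles are contractible because $w\ge4$. A flat cover gives a permutation $\pi$ with $\pi^2=1$. The possible values of $|\pi|$ are the even integers from $0$ to $m$.

Any two non-contractible cycles in the projective plane meet. So at most one component $K$ of $(V(G),A)$ contains such a cycle. That component has $d(K)=|\pi|$, and all others have $d(K)=0$. By (1) and (2),
$$Z(\sigma)=P(G,m)-|\pi|\,Q(m).$$

A shortest non-contractible cycle has no chord. Therefore the sets of least rank in the sum defining $Q$ are exactly the non-contractible $w$-cycles. As $w$ is even, $Q$ has degree $n-w$ and positive leading coefficient. For large $m$, the minimum of $Z-P$ over flat covers is thus
$$-2\lfloor m/2\rfloor Q(m)=-qm^{n-3}+O(m^{n-4}).$$
By Lemma 4, non-flat covers give larger values. This proves the formula, which gives different polynomials for even and odd $m$.

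For the example, take vertices $a_i$ ($i\in\mathbb Z_4$), $b_i$ ($i\in\mathbb Z_8$) and $z$, with the 24 faces
$$a_ia_{i+1}b_{i+1},\qquad a_ib_ib_{i+1},\qquad zb_ib_{i+1}\qquad(0\le i\le7).$$
This is a triangulated disc whose boundary octagon is identified antipodally, so it is a projective plane. Every triangle of its graph is a face, and $a_0a_1a_2a_3$ is non-contractible. Hence $w=4$. ∎

## 3. From groups to graphs

The next proposition realizes any finitely presented group while controlling all short non-contractible cycles.

**Proposition 5.** *Let $\Gamma=\langle X\mid R\rangle$ be a finite presentation with $X\neq\emptyset$. Let $(x_i,L_i)$ be a finite list of "tests", with $x_i\in X$ and $L_i\in\{5,6,7\}$, repetitions allowed. One can construct a connected simplicial 2-complex $Y$ with $\pi_1(Y)=\Gamma$, whose graph $G$ has $n$ vertices and $e$ edges, with the following properties.*

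1. *All cycles of length at most 4 are contractible.*
2. *For a flat cover with holonomy $\rho$, put $a_L=\sum_{i:L_i=L}|\rho(x_i)|$ and $\mu=\sum_{x\in X}|\rho(x)|$. Then*
$$\frac{Z(\sigma)-P(G,m)}{m^{n-7}}=a_5\,m(m-e+5)-a_6\,(m-e+6)+a_7+O\!\left(a_5+\frac{\mu}{m}\right).\tag{3}$$

*Proof.* **Construction.** Start with a bouquet $B$ of oriented cycles of length 210, one for each generator. A nonempty word determines a closed walk $(v_{0,a})_{a\in\mathbb Z_\ell}$ in $B$. To attach a *tube* along this word, add new vertices $v_{j,a}$ in layers $j=1,\dots,7$, together with the triangles
$$v_{j,a}\,v_{j,a+1}\,v_{j+1,a+1},\qquad v_{j,a}\,v_{j+1,a}\,v_{j+1,a+1}\qquad(0\le j\le6,\ a\in\mathbb Z_\ell).$$

For each nonempty relator, attach a tube and cone off its seventh layer with a new vertex.

For each test $(x_i,L)$, attach a tube along $x_i$ and put $b=210/L\ge30$. Add a new cycle $C_i=w_0\dots w_{L-1}$ and, for each $k\in\mathbb Z_L$, the triangles
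$$w_k\,v_{7,a}\,v_{7,a+1}\quad(kb\le a<(k+1)b),\qquad w_{k-1}\,w_k\,v_{7,kb}.$$
The part between layer 1 and $C_i$ is an annulus $\mathcal A_i$. The cycle $C_i$ is induced. Any other vertex adjacent to $C_i$ has either one neighbor or two consecutive neighbors on it.

This defines $Y$. The capped tubes are discs attached along the relators, and the test tubes deformation retract into $B$. So $\pi_1(Y)=\Gamma$, and $C_i$ represents the conjugacy class of $x_i$.

**Small subgraphs.** Let $K$ be a connected subgraph with at most 7 vertices. There are three cases.

- Suppose $K$ avoids all cone vertices and all the cycles $C_i$. The map $v_{j,a}\mapsto v_{0,a}$ is a simplicial retraction of the union of $B$ and the tubes onto $B$, and it is a homotopy equivalence. It sends each cycle of $K$ to a closed walk of length at most 7, which is contractible in $B$.
- If $K$ contains a cone vertex, it cannot reach layer 0, so it lies in a disc.
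- If $K$ meets $C_i$, it likewise lies in $\mathcal A_i$.

Say that $K$ has *type $i$* if it lies in $\mathcal A_i$ and contains a cycle that is non-contractible in $\mathcal A_i$. If $K$ has no type, all its cycles are contractible in $Y$, so $d(K)=0$ for flat covers. A non-contractible simple closed curve in an annulus generates its fundamental group. So if $K$ has type $i$, then $d(K)=|\rho(x_i)|$.

We claim that a subgraph of type $i$ contains every vertex of $C_i$. Let $C$ be a cycle of length at most 7 that is non-contractible in $\mathcal A_i$, and fix $k$. For $kb\le a<(k+1)b$, let $E_a$ consist of the edges of $\mathcal A_i$ of the form $v_{j,a}v_{j',a+1}$. These $b>7$ sets are disjoint, so $C$ avoids some $E_a$. There is an arc across $\mathcal A_i$, from layer 1 to $w_k$, that meets $G$ only at $w_k$ and at interior points of edges in $E_a$. The cycle $C$ must meet this arc, so it contains $w_k$. This proves the claim, and property 1 follows.

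**Evaluating (1).** Let $\sigma$ be flat. Every connected subgraph has $d(K)\le\mu$, because its holonomy group is conjugate to a subgroup of $\rho(\Gamma)$. By (2), the sets of rank at least 7 contribute $O(\mu m^{n-8})$.

If $\operatorname{rk}A\le6$, every component has at most 7 vertices. At most one component has a type, since such a component has rank at least 4. If none does, $A$ contributes zero. If one has type $i$, then $A$ contributes
$$(-1)^{|A|+1}\,|\rho(x_i)|\,m^{\,n-\operatorname{rk}A-1}.$$

Write $L=L_i$. By the claim, the least possible rank is $L-1$, attained only by $A=E(C_i)$. For $L\le6$, the sets of rank $L$ are of two kinds:

- $E(C_i)$ together with any one of the other $e-L$ edges;
- $E(C_i)$ together with two edges $vw_k$ and $vw_{k+1}$, where $v\notin V(C_i)$, with the edge $w_kw_{k+1}$ either kept or deleted.

The sets of the second kind cancel in pairs, as in the broken cycle theorem. Hence ranks $L-1$ and $L$ together contribute
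$$(-1)^{L+1}\,|\rho(x_i)|\,m^{n-L-1}(m-e+L).$$
For $L=5$, rank 6 adds $O(|\rho(x_i)|m^{n-7})$. For $L=7$, only rank 6 occurs, and it gives $|\rho(x_i)|m^{n-7}$. Summing over the tests proves (3). ∎

We now choose the tests so that the leading terms in (3) can cancel.

A *marked group* is a finite presentation with two distinguished generators $s,t$, such that every homomorphism to a finite group that kills $t$ also kills $s$. A homomorphism $\rho$ to $\mathrm{Sym}(m)$ is *good* if $\rho(t)$ is a transposition and $\rho(s)$ has no fixed point.

**Proposition 6.** *From marked groups $\Gamma_1,\dots,\Gamma_h$ one can construct a connected graph $G$ with*
$$\mathcal D(G)\approx\{m:\text{some }\Gamma_j\text{ has a good homomorphism to }\mathrm{Sym}(m)\}.$$

*Proof.* Let $\Gamma_j$ have generating set $X_j$ of size $k_j$, with distinguished generators $s_j,t_j$. Apply Proposition 5 to the free product of the $\Gamma_j$. For each $j$, use these tests:

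- $k_j$ copies of $(t_j,5)$;
- $2k_j$ copies of $(s_j,6)$;
- one copy of $(x,7)$ for each $x\in X_j$.

By Lemma 4 with $q=0$, non-flat covers have $Z>P$ for large $m$. The holonomy $\rho$ of a flat cover is an arbitrary choice of one homomorphism from each factor. Put $\tau_j=|\rho(t_j)|$, $\omega_j=|\rho(s_j)|$ and $\mu_j=\sum_{x\in X_j}|\rho(x)|$, so that $\omega_j\le\mu_j\le k_jm$. Define
$$F_j=k_j\tau_j\,m(m-e+5)-2k_j\omega_j(m-e+6)+\mu_j.$$
By (3), there is a constant $C$ such that, with $\eta_j=C(\tau_j+\mu_j/m)$,
$$\Bigl|\,m^{7-n}\bigl(Z(\sigma)-P(G,m)\bigr)-\sum_jF_j\Bigr|\le\sum_j\eta_j .$$

Fix a factor, drop the index $j$, and let $m$ be large. Note that $\tau\ne1$.

- If $\tau=0$, then $\omega=0$ because the group is marked. So $F=\mu\ge\eta$.
- If $\tau\ge3$, then $F-\eta\ge k\tau\bigl(m^2-O(m)\bigr)-2km^2-O(m)>0$.
- If $\tau=2$, then $\eta=O(1)$. Writing $\phi=m-\omega$ for the number of fixed points of $\rho(s)$, we have
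$$F=2k\bigl(\phi(m-e+6)-m\bigr)+\mu.$$
For $\phi\ge1$, the bound $\mu\ge m-\phi$ gives $F\ge m-O(1)>\eta$. For $\phi=0$, the bound $\mu\le km$ gives $F\le-km<-\eta$.

So if no factor has a good homomorphism, every cover has $Z\ge P$. If some factor has one, use it and let the other factors act trivially. This gives $Z<P$. ∎

## 4. From equations to marked groups

Let $\Sigma$ be a finite system of group equations in some unknowns and two constants $s,t$. Let $\operatorname{Sol}(\Sigma)$ be the set of $m\ge2$ for which $\Sigma$ is solvable in $\mathrm{Sym}(m)$ with the *standard pair*
$$s=(0\ 1\ \cdots\ m-1),\qquad t=(0\ 1).$$
We will use the fact that two transpositions $a,b$ satisfy $(ab)^3=1$ exactly when their supports meet.

**Proposition 7.** *From finitely many systems $\Sigma_i$ one can construct a connected graph $G$ with $\mathcal D(G)\approx\bigcup_i\operatorname{Sol}(\Sigma_i)$.*

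*Proof.* Fix a system $\Sigma$ and $\varepsilon\in\{0,1\}$. Use the abbreviations
$$c=st^\varepsilon,\qquad t'=s^2ts^{-2},\qquad z=ct'c^{-1}t'.$$
Let $\Gamma_\varepsilon$ be generated by $s$, $t$, the unknowns of $\Sigma$, and new letters $u,v,y$. Its relations are $\Sigma$ and
$$(tsts^{-1})^3=1,\qquad ucu^{-1}=c^2,\qquad [y,c^2]=z,\qquad vcv^{-1}=[y,c].\tag{4}$$
We show that $\Gamma_0$ and $\Gamma_1$ are marked, and that for $m\ge5$ one of them has a good homomorphism to $\mathrm{Sym}(m)$ exactly when $m\in\operatorname{Sol}(\Sigma)$. Proposition 6, applied to these groups for all the $\Sigma_i$, then finishes the proof.

*The groups are marked.* Let $\Gamma_\varepsilon$ act on a finite set, and let $O$ be the union of the $s$-orbits that meet the support of $t$. Then $c$ preserves $O$, and $z$ is the identity outside $O$.

Since $c$ is conjugate to its square, its order $q$ is odd. This device goes back to Higman [6]. From $yc^2y^{-1}=zc^2$ we get
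$$ycy^{-1}=(zc^2)^{(q+1)/2}.$$
Outside $O$, the right side agrees with $c^{q+1}=c$. So $[y,c]$ is supported in $O$. Since $c$ is conjugate to $[y,c]$,
$$|c|\le|O|.\tag{5}$$
If $t$ acts trivially, then $O=\emptyset$, so $s=c$ acts trivially too.

*A good homomorphism gives a solution.* Let $t$ act as $(a\ b)$. By the first relation in (4), the set $\{s(a),s(b)\}$ meets $\{a,b\}$. As $s$ has no fixed point, we may assume $s(a)=b$. So $O$ is a single $s$-orbit.

The permutation $c$ agrees with $s$ outside $\{a,b\}$, so (5) gives $|O|\ge m-2\ge3$. Hence $s(b)\ne a$, and $c$ also moves $a$. Now (5) gives $|O|\ge m-1$. Since $s$ has no fixed point, $O$ is the whole set. Thus $(s,t)$ is conjugate to the standard pair, and $m\in\operatorname{Sol}(\Sigma)$.

*A solution gives a good homomorphism.* Take the standard pair and a solution of $\Sigma$. The first relation in (4) holds. Choose $\varepsilon$ so that $N=m-\varepsilon$ is odd. Then $c$ is an $N$-cycle with $c(2)=3$, and $t'=(2\ 3)$.

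Renumber the points so that $c=(0\ 1\ \cdots\ N-1)$ and $t'=(0\ 1)$. Then $z=(1\ 2)(0\ 1)$. Since $c^2$ is an $N$-cycle, a suitable $u$ exists. Put
$$y=(1\ 2)(3\ 4)\cdots(N-2\ \ N-1).$$
Then $c^2yc^{-2}=(3\ 4)\cdots(N-2\ \ N-1)(0\ 1)$, so $[y,c^2]=z$.

Finally, $[y,c]=y\cdot cyc^{-1}$ is a product of the transpositions along the edges of the path $1,2,\dots,N-1,0$, each used once. Each factor merges two cycles, so the product is an $N$-cycle. Hence a suitable $v$ exists. ∎

## 5. From local sentences to equations

We encode a structure on $\mathbb Z_N$ by permutations of about $3N$ points. The first lemma compensates for the factor 3.

**Lemma 8.** *If $T$ is a local spectrum and $r\in\{0,1,2\}$, then $\{N\ge1:3N+r\in T\}$ is a local spectrum.*

*Proof.* Identify $\mathbb Z_{3N+r}$ with a subset $\Omega$ of $\mathbb Z_N\times\{0,\dots,4\}$. Send $3p+i$ to $(p,i)$ for $p<N$ and $i<3$, and send $3N+i$ to $(N-1,3+i)$ for $i<r$. Each slice $\Omega_i=\{p:(p,i)\in\Omega\}$ is $\mathbb Z_N$, $\{p:p+1=0\}$ or empty.

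Represent a subset of $\Omega$ by its five slices. Represent a permutation $f$ of $\Omega$ by sets $F_{ij}\subseteq\mathbb Z_N$ and permutations $f_{ij}$ of $\mathbb Z_N$, where
$$f(p,i)=(f_{ij}(p),j)\quad\text{for }p\in F_{ij}.$$
Every $f$ has such a representation, because partial injections extend to permutations. Conversely, these data define a permutation exactly when the $F_{ij}$ partition $\Omega_i$ for each $i$, and the $f_{ij}(F_{ij})$ partition $\Omega_j$ for each $j$. These conditions are local sentences.

The successor map of $\mathbb Z_{3N+r}$ has an explicit representation of this kind. In it, each $f_{ij}$ is $p\mapsto p$ or $p\mapsto p+1$, and each $F_{ij}$ is a Boolean combination of the set $\{p:p+1=0\}$.

Now fix $i$ and split into finitely many cases according to the slices visited while evaluating the terms of $\varphi$. This turns "$p\in\Omega_i$ implies $\varphi((p,i))$" into a quantifier-free formula in $p$ of the permitted form. Take the conjunction of these formulas and the partition conditions. ∎

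**Lemma 9.** *If $T$ is a local spectrum and $r\in\{0,1,2\}$, there is a system $\Sigma$ with $\operatorname{Sol}(\Sigma)\approx\{3N+r:N\in T\}$.*

*Proof.* Throughout, $m$ is large.

**Point conditions.** We have $s^its^{-i}=(i\ \ i+1)$. So any permutation of a fixed finite set of integers, read modulo $m$, is a word in $s,t$ that does not depend on $m$.

The condition $x(0)=0$ is equivalent to the equations
$$\bigl(x\,(0\ a)\,x^{-1}\,(0\ b)\bigr)^3=1\qquad(a,b\in\{1,2,3\}).$$
Indeed, a pair meeting each of $\{0,1\}$, $\{0,2\}$ and $\{0,3\}$ contains $0$. So the equations say that $0\in\{x(0),x(a)\}$ for $a=1,2,3$, which means $x(0)=0$. Applying this to $s^{-j}xs^i$ expresses $x(i)=j$ for any fixed integers $i,j$.

**Tracks.** The cycle $c=(0\ 1\ \cdots\ m-r-1)$ is a fixed word in $s,t$, because $s^{-1}c$ is a fixed permutation of $\{-r-1,\dots,-1\}$. We require every unknown to fix the $r$ points outside this cycle.

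Introduce unknowns $R_0,R_1,R_2$, and an unknown $B_\pi$ for each permutation $\pi$ of $\{0,1,2\}$. Require all of them to commute with $c^3$ and to satisfy, for $i,j\in\{0,1,2\}$,
$$R_i(i)=i+3,\qquad R_i(j)=j\quad(j\ne i),\qquad B_\pi(i)=\pi(i).$$

If $3\nmid m-r$, then $0$ and $1$ lie in one orbit of $c^3$. Since $R_0$ must fix $1$ and move $0$, there is no solution.

Otherwise write $m=3N+r$, denote $3p+i$ by $(p,i)$, and call $\mathbb Z_N\times\{i\}$ *track $i$*. The equations have a unique solution. In it, $R_i$ shifts track $i$ by one step and fixes everything else, and $B_\pi(p,i)=(p,\pi(i))$. Put $B=B_{(01)}$.

An unknown fixes track $i$ pointwise exactly when it commutes with $R_i$ and fixes $(0,i)$. So equations can confine an unknown to any chosen tracks.

**Codes.** Code a permutation $f$ of $\mathbb Z_N$ by the permutation $\hat f$ that acts as $f$ on track 0 and fixes everything else. Code a set $U\subseteq\mathbb Z_N$ by the involution $x_U$ that swaps $(p,0)$ and $(p,1)$ for each $p\in U$.

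For $x$ supported on tracks 0 and 1, put
$$x'=B_{(012)}\,x\,B_{(012)}^{-1},\qquad x''=B_{(12)}\,x\,B_{(12)}^{-1}.$$
These are copies of $x$ on tracks 1, 2 and on tracks 0, 2 respectively. We claim that $x$ codes a set exactly when
$$xB=Bx,\qquad xx'=x''x.\tag{6}$$
Set codes satisfy (6), by a calculation in $\mathrm{Sym}(3)$. Conversely, assume (6).

- If $x(p,0)=(q,0)$, evaluate the second equation at $(p,0)$. It gives $x''(q,0)=(q,0)$. So $x$ fixes $(q,0)$, and $p=q$.
- If $x(p,1)=(q,0)$, evaluate it at $(p,2)$. It gives $x(q,1)=(q,0)$, so again $p=q$.

The first equation reduces the other two cases to these. Thus $x$ preserves each pair $\{(p,0),(p,1)\}$, which proves the claim.

**Operations.** The following equivalences are checked on each triple $\{p\}\times\{0,1,2\}$.

| Condition | Equation |
|---|---|
| $U=\emptyset$ | $x_U=1$ |
| $U=\{0\}$ | $x_U=t$ |
| $V=\mathbb Z_N\setminus U$ | $x_V=x_UB$ |
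| $W=U\cap V$ | $(x_Ux_V')^2=(x_Wx_W')^2$ |
| $V=f(U)$ | $x_V=Fx_UF^{-1}$, where $F=\hat fB\hat fB$ |
| $f$ fixes $U$ pointwise | $\hat fx_U=x_U\hat f$ |

We can also express that $U$ is exactly the set $\operatorname{Fix}(f)$ of fixed points. Require that $f$ fix $U$ pointwise, and that the complement of $U$ be a union of three sets $V_i$ with $V_i\cap f(V_i)=\emptyset$. This is correct because every nontrivial cycle of $f$ can be properly 3-colored.

Each term of a local sentence defines a permutation of $\mathbb Z_N$. Its code is a word in $R_0$ and the codes of the permutation symbols. The truth sets of the three kinds of atomic formula are
$$\alpha^{-1}(U),\qquad \operatorname{Fix}(\alpha^{-1}\beta),\qquad \alpha^{-1}(\{0\}).$$
Introduce a set code for the truth set of each subformula of $\varphi$, and impose the corresponding equations. Finally, require the code for $\varphi$ itself to be $B$. The resulting system is solvable exactly when $N\in T$. ∎

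## 6. Local sentences can verify computations

The next proof uses the computation tableau familiar from the theory of spectra. See [2] for a survey, including the work of Jones and Selman, Fagin, and Grandjean. All relations here are unary, so we write the rows of the tableau one after another.

**Lemma 10.** *Let $\mathcal R$ be a relation on $k$-tuples of nonnegative integers that is in NP in binary notation. There is a local sentence, containing set symbols $U_1,\dots,U_k$, with the following property. For all large $N$ and all $U_1,\dots,U_k\subseteq\mathbb Z_N$, the remaining symbols can be interpreted to satisfy the sentence if and only if $(|U_1|,\dots,|U_k|)\in\mathcal R$.*

*Proof.* Local sentences are closed under conjunction. Conditions at the point $0$ can be written as "$p=0\Rightarrow\cdots$". By splitting each $U_i$ into $U_i\cap\{0\}$ and $U_i\setminus\{0\}$, and adjusting $\mathcal R$, we may assume $|U_i|<N$.

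**Sizes.** The condition
$$(p+1\in I\ \wedge\ p+1\ne0)\Rightarrow p\in I$$
says that $I$ is an initial segment of $\{0,\dots,N-1\}$. For such an $I$, the statement $f(0)=|I|<N$ is expressed by
$$f(0)\notin I\quad\text{and}\quad\bigl(f(0)=0\ \text{ or }\ f(0)-1\in I\bigr).$$
By mapping $U_i$ onto an initial segment with a new permutation, we can therefore require $f_i(0)=|U_i|$ for a new permutation symbol $f_i$.

**Binary digits.** The set $E$ of even numbers is defined by $0\in E$ and
$$p+1\ne0\Rightarrow(p+1\in E\Leftrightarrow p\notin E).$$
Require a permutation $h$ to satisfy $h(0)=0$, and $h(p+2)=h(p)+1$ whenever $p\in E$, $p+1\ne0$ and $p+2\ne0$. This says exactly that $h(p)=p/2$ on $E$, which is possible. Then $\lfloor p/2\rfloor$ equals $h(p)$ if $p\in E$, and $h(p-1)$ otherwise.

Take an initial segment $J_i$ containing $0$, and require the following for $p\in J_i$:

- if $f_i(p)=0$, then $p+1\notin J_i$;
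- otherwise, $p+1\in J_i$ and $f_i(p+1)=\lfloor f_i(p)/2\rfloor$.

This forces $f_i(p)=\lfloor|U_i|/2^p\rfloor$ up to the first zero, where $J_i$ ends. These $O(\log N)$ values are distinct, so for large $N$ a permutation $f_i$ with these values exists. The definable set $D_i=\{p\in J_i:f_i(p)\notin E\}$ is the set of positions of the ones in the binary expansion of $|U_i|$.

**The computation.** Fix a deterministic polynomial-time verifier for $\mathcal R$, using one tape with cells $1,2,\dots$. Its input is a word over $\{0,1\}^{k+1}$. The first $k$ coordinates spell the $k$ numbers, least significant digit first and padded with zeros. The last coordinate encodes a witness. A tuple is in $\mathcal R$ exactly when some such word is accepted, and in that case a word of polynomial length is accepted.

Describe configurations by cell labels from a finite alphabet, recording the tape symbol and, where the head is present, the state. Add a wall label $\#$. One step of the machine is given by a rule $\theta$ that computes a new label from three consecutive old ones. We set $\theta(\cdot,\#,\cdot)=\#$, and a head that moves onto a wall disappears.

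Use set symbols to give each $p\in\mathbb Z_N$ a label $\lambda(p)$. Take a permutation $g$ with $g(p+1)=g(p)+1$, and an initial segment $H$ with $1\in H$ and $g(0)=|H|<N$. Writing $W=|H|\ge2$, we have $g(p)=p+W$ modulo $N$. Moreover, $g(p)\notin H$ exactly when $p+W<N$ as integers. Impose three conditions.

1. We have $\lambda(0)=\#$, and $\lambda(1)\dots\lambda(W-1)$ is an initial configuration. It consists of an input word followed by blanks, with the head on cell 1. For $i\le k$, the ones of coordinate $i$ are exactly at the positions $D_i+1$.
2. If $g(p)\notin H$, then $\lambda(g(p))=\theta(\lambda(p-1),\lambda(p),\lambda(p+1))$.
3. For a further permutation symbol $a$, the label $\lambda(a(0))$ carries the accepting state.

All three are local. For the first, mark the end of the input with another initial segment.

By induction on position, conditions 1 and 2 force the labels to list the successive configurations of the run, in rows of length $W$. If the head hits a wall, no later row has a head. So condition 3 implies that the verifier accepts.

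Conversely, if the tuple is in $\mathcal R$, some accepting run uses time and space $(\log N)^{O(1)}$. For large $N$ its whole tableau fits into $N$ positions, so all the conditions can be met. ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Let $T$ be a local spectrum. By Lemmas 8 and 9, for each $r\in\{0,1,2\}$ there is a system $\Sigma_r$ with
$$\operatorname{Sol}(\Sigma_r)\approx\{m\in T:m\equiv r\pmod 3\}.$$
Proposition 7 gives a connected graph with $\mathcal D(G)\approx T$.

Conversely, fix $G$ and work in $\mathbb Z_m$. Use one permutation symbol for each edge to describe a cover $\sigma$. For each connected subgraph $K$, including single vertices, choose a root and finitely many closed walks generating $\pi_1(K)$. Let $U_K$ be the set of common fixed points of their holonomies. A local sentence defines these sets, and $|U_K|=m-d(K)$. For a single vertex, $|U_K|=m$.

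By (1), the condition $Z(\sigma)<P(G,m)$ is a fixed polynomial inequality in the numbers $|U_K|$. Lemma 10 expresses it by a local sentence for large $m$. The conjunction of the two sentences has spectrum $T\approx\mathcal D(G)$.

Finally, if $S$ is in NP, apply Lemma 10 with $k=1$ and require $U_1=\mathbb Z_N$. ∎

**Proof of Theorem 3.** The functions $P_{DP}$ and $P$ are computable, and a polynomial that eventually agrees with $P_{DP}(G,\cdot)$ has rational coefficients. So all three properties are $\Sigma^0_2$.

Deciding whether the $i$th recursively enumerable set $W_i$ is finite is $\Sigma_2^0$-complete [11]. Let
$$S_i=\{2^j:\text{the machine enumerating }W_i\text{ outputs a new element at step }j\}.$$
This set is finite exactly when $W_i$ is finite, and its complement is always infinite. A polynomial-time decision procedure for $S_i$ can be computed from $i$. All our constructions are effective, so we can compute connected graphs $G_i$ and $G_i'$ with
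$$\mathcal D(G_i)\approx S_i,\qquad \mathcal D(G_i')\approx\mathbb N\setminus S_i.$$
Then $W_i$ is finite if and only if $G_i$ satisfies (a), and also if and only if $G_i'$ satisfies (b).

Moreover, $P_{DP}(G_i,m)=P(G_i,m)$ for infinitely many $m$. So the only polynomial that can eventually equal $P_{DP}(G_i,\cdot)$ is $P(G_i,\cdot)$. Hence (c) is equivalent to (a) for $G_i$, and (c) is $\Sigma^0_2$-complete as well. ∎
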